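\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1}.}

\begin{document}
\title{Nonlinear screening in strongly compensated semiconductors:\\ the Shklovskii--Efros laws with exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground state of the classical impurity band, a system of Poisson distributed donors and acceptors with Coulomb interaction in three dimensions. We prove the scaling laws predicted by Shklovskii and Efros in 1971--72 and determine their constants. When the compensation ratio $K$ tends to $1$, the Fermi level behaves like $-C_1(1-K)^{-1/3}$. When $K=1$ and the gap $E_g$ is large, the density of neutral donors behaves like $C_2E_g^{-3}$, and the potential varies on the length $E_g^2$, with no logarithmic correction. The constants are given by the lowest eigenvalue of an explicit one-dimensional Schr\"odinger operator. The rescaled density of states converges to the square of its ground state, and the potential along a line converges to the associated diffusion.
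\end{abstract}

\section{Introduction}

Semiconductors containing donors and acceptors in nearly equal numbers occur in several areas of solid state physics. Examples are hopping conduction (see Shklovskii \& Efros \cite{SE84}), the modeling of amorphous materials (see \cite{SE72}) and the bulk resistivity of topological insulators (see Skinner et al \cite{SCS}). In such a material almost every impurity is charged. The few remaining carriers have to screen a large random Coulomb potential, and they do so nonlinearly, by gathering in puddles.

The standard model is the \emph{classical impurity band} \cite[Chapter 3]{SE84}. In units where the donor density and the Coulomb constant equal $1$, donors and acceptors are independent Poisson processes of intensities $1$ and $K$. A donor has charge $+1$ or $0$, an acceptor has charge $-1$ or $0$, and each neutral acceptor costs the energy $E_g$. The ground state minimizes the total energy under the constraint of neutrality. If $K<1$ one may take $E_g=\infty$, so that all acceptors are charged.

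For $E_g=\infty$ and $K\to1$, Shklovskii \& Efros \cite{SE71}, \cite{SE84} predicted that the Fermi level is of order $(1-K)^{-1/3}$ and the screening length of order $(1-K)^{-2/3}$. Two mechanisms give this same order for the Fermi level: binding to close pairs of donors, and long-range fluctuations of the impurity charge. For $K=1$ and $E_g\to\infty$, the argument of \cite{SE72} gives the length $E_g^2$ and the carrier density $E_g^{-3}$. These are order of magnitude arguments, and they leave the constants undetermined.

Quantitative information has come from simulations; see Efros \& Shklovskii \cite{ES80}, Skinner et al \cite{SCS} and Chen \& Shklovskii \cite{CS}. They have not settled the asymptotics. B\"omerich et al \cite{BLFR} observed a puddle length growing about linearly in $E_g$ in the accessible range, and extrapolated to $E_g^2/\ln E_g$. Mathematical work on Coulomb systems with random nuclei, such as Blanc \& Lewin \cite{BL} and Canc\`es et al \cite{CLL}, concerns the existence of thermodynamic limits. To our knowledge none of the above scaling laws has been proved.

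The goal of this paper is to \emph{prove these laws for the microscopic model and to compute their constants}. Let $\Lambda_1$ and $\Lambda_2$ be the lowest Dirichlet eigenvalues of
\[
-\frac{d^2}{dy^2}+\frac1{24y^2}+y\ \text{ on }(0,\infty),\qquad
-\frac{d^2}{dy^2}+\frac1{24y^2}+\frac1{24(1-y)^2}\ \text{ on }(0,1).
\]
For samples much larger than the screening length, we obtain
\begin{align}
\text{Fermi level}&\sim-\tfrac43\pi^{1/3}\Lambda_1\,(1-K)^{-1/3}&&(E_g=\infty,\ K\uparrow1),\label{law1}\\
\text{density of neutral donors}&\sim16\pi\Lambda_2\,E_g^{-3}&&(K=1,\ E_g\to\infty).\label{law2}
\end{align}
We also obtain the crossover between the two regimes, the ground state energy, the density of states and the law of the potential along a line.

The proof compares the discrete, non-convex problem with a semilinear Poisson equation driven by white noise. We treat this equation as a strictly convex problem on the probability space, as Mikeli\'c \& Piatnitski \cite{MP} do for the Poisson--Boltzmann equation in a random medium. Its energy is computed by the dimensional reduction of Parisi \& Sourlas \cite{PS}. Rigorous forms of that principle are due to Klein et al \cite{KLP} and Albeverio et al \cite{ADG1}, \cite{ADG2}. We need a stationary version in $\R^3$, together with an identity for the energy, and we include a direct proof. The main notation is listed in Table \ref{tab}.

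\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|l|}\hline
\emph{SYMBOL}&\emph{QUANTITY (in scaled variables)}\\\hline
$q$, $\ell$&elementary charge and side of the sample\\\hline
$a$, $b$&excess of donors and energy gap\\\hline
$\omega$, $\nu$&charge of the ionized impurities and charge of the carriers\\\hline
$m$, $m_h$&density of all carriers and density of holes\\\hline
$\varepsilon_i$, $\mu$&level of the $i$th impurity and Fermi level\\\hline
$u$&potential energy of an electron, measured from $\mu$\\\hline
$\Gamma$, $\psi$, $X$&effective eigenvalue, ground state and diffusion\\\hline
\end{tabular}
\caption{\emph{Parameters and unknowns}}\label{tab}
\end{table}

Section \ref{s2} contains the scaled model and the main results (Theorems \ref{T1} and \ref{T2}). In Section \ref{s3} we study the Poisson equation with white noise. In Section \ref{s4} we separate the scales in the microscopic energy and derive matching bounds. The energy and the Fermi level are the subject of Section \ref{s5}, and the potential that of Section \ref{s6}. We conclude in Section \ref{s7} with impurities of finite radius, for which the constants have a closed form (Theorem \ref{T3}).

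\section{The model and the main results}\label{s2}

\subsection{The impurity band in scaled variables}

Consider a periodic sample of side $L$. For a large parameter $\lambda$, put
\[
K=1-a\lambda^{-3},\qquad E_g=b\lambda,\qquad L=\ell\lambda^2,\qquad q=\lambda^{-3}.
\]
The pair $(a,b)$ is fixed and \emph{admissible}: either $0<b<\infty$ and $a\in\R$, or $b=\infty$ and $a>0$. If $b=\infty$, neutral acceptors are forbidden, and all terms referring to them or containing $b$ are omitted. We measure lengths in units of $\lambda^2$ and energy levels in units of $\lambda$. All limits are taken along an arbitrary sequence with
\[
q\to0,\qquad \ell\to\infty .
\]
This includes the case in which the thermodynamic limit is taken first.

On the torus $(\R/\ell\mathbb Z)^3$, donors and acceptors are now independent Poisson processes of intensities $q^{-2}$ and $q^{-2}(1-aq)$. Their positions are denoted by $x_i$. We write $\av{\cdot}$ for the integral of a function or measure over the torus, divided by $\ell^3$. The Coulomb kernel $G$ is defined by $-\Delta G=4\pi(\delta_0-\ell^{-3})$, $\av G=0$. By scaling, $G\ge-C/\ell$.

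We count the charge of an electron as $+q$. Thus $\omega_i=-q$ for a donor and $\omega_i=q$ for an acceptor. A \emph{configuration} is a choice of $\nu_i\in\{0,-\omega_i\}$, and the impurity $i$ is \emph{neutral} if $\nu_i\ne0$. Put $Q_i=\omega_i+\nu_i$, and identify $\omega,\nu,Q$ with the corresponding atomic measures. Let $m=\av{|\nu|}$, and let $m_h$ be $q\ell^{-3}$ times the number of neutral acceptors. Then $m=2m_h+\av\nu$. The energy is
\[
\mathcal F(\nu)=\frac12\sum_{i\ne j}Q_iQ_jG(x_i-x_j)+b\,m_h\ell^3 .
\]
A \emph{ground state} is a measurably chosen minimizer of $\mathcal F$ under the constraint $\av Q=0$. It exists with probability tending to one, and $\av\nu=-\av\omega\to a$ in probability. In the original units, the energy per volume is $\lambda^{-2}\mathcal F/\ell^3$ and the density of neutral acceptors is $\lambda^{-3}m_h$.

A \emph{site} is a donor or, if $b<\infty$, an acceptor. Neutral donors and charged acceptors are \emph{occupied}, and the other sites are \emph{empty}. The levels and the Fermi level of a ground state are
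\[
\varepsilon_i=\sum_{j\ne i}Q_jG(x_i-x_j)-b\,\mathbf 1_{\{i\text{ is an acceptor}\}},\qquad
\mu=\max_{\text{occupied sites}}\varepsilon_i .
\]
For any other configuration $\nu'=\nu+w$ we have
\begin{equation}\label{change}
\mathcal F(\nu')-\mathcal F(\nu)=\sum_iw_i\varepsilon_i+\frac12\sum_{i\ne j}w_iw_jG(x_i-x_j).
\end{equation}
Moving one electron from an occupied site $i$ to an empty site $j$ therefore gives
\begin{equation}\label{stab}
\varepsilon_j-\varepsilon_i\ge qG(x_i-x_j),\qquad\text{and hence}\qquad \varepsilon_j\ge\mu-Cq/\ell .
\end{equation}

\subsection{The effective one-dimensional problem}

For a potential $\Theta$, let $H_\Theta=-8\pi\,d^2/dy^2+\Theta$, and let $\gamma(\Theta)$ be its lowest eigenvalue. If $\psi>0$ is the normalized eigenfunction, the \emph{ground state diffusion} is the stationary solution of
\[
dX_s=8\pi\frac{\psi'}{\psi}(X_s)\,ds+\sqrt{8\pi}\,dB_s .
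\]
It is ergodic, with marginal density $\psi^2$ and semigroup $\psi^{-1}e^{-s(H_\Theta-\gamma(\Theta))/2}\psi$. Our effective potential is
\begin{equation}\label{U}
U(y)=\frac{c}{y^2}+\frac{c}{(b-y)^2}+ay,\quad 0<y<b,\qquad c=\frac\pi3 ,
\end{equation}
with Dirichlet boundary conditions. We write $\Gamma=\Gamma(a,b)$, $\psi$ and $X$ for the objects associated with $U$. By scaling,
\begin{equation}\label{scal}
\Gamma(a,\infty)=2\pi^{1/3}\Lambda_1a^{2/3},\qquad \Gamma(a,b)=b^{-2}\Gamma(ab^3,1),\qquad\Gamma(0,1)=8\pi\Lambda_2 .
\end{equation}
The simple eigenvalue $\Gamma(a,1)$ is analytic in $a$. So $\Gamma$ is differentiable in $a$ and in finite $b$, and $\partial_a\Gamma=\E X_0$.

\begin{theorem}\label{T1}
Let $(a,b)$ be admissible and let $\nu$ be a ground state. Then, in probability,
\[
\ell^{-3}\mathcal F(\nu)\to-\Gamma(a,b),\qquad \mu\to-\partial_a\Gamma(a,b).
\]
If $b<\infty$, then also $m_h\to-\partial_b\Gamma(a,b)$.
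\end{theorem}

By \eqref{scal}, the choices $(a,b)=(1,\infty)$ and $(0,1)$ give \eqref{law1} and \eqref{law2}. The next result identifies $\lambda^2$ as the screening length.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $u=G*Q-\mu$. Let $x$ be uniform on the torus and independent of the impurities, and let $e$ be a unit vector. Then $(u(x+se))_{s\in\R}$ converges to $X$ in finite-dimensional distributions. Moreover, for every bounded Lipschitz function $h$,
\[
\E\Big[q^2\ell^{-3}\sum_{\rm donors}h(\varepsilon_i-\mu)\Big]\to\int_0^bh\,\psi^2\,dy .
\]
\end{theorem}

\begin{remark}\rm
Let $-\Lambda_0=-2.338\ldots$ be the first zero of the Airy function. Hardy's inequality gives $\Lambda_0<\Lambda_1\le(7/6)^{1/3}\Lambda_0$, so the constant in \eqref{law1} lies between $4.56$ and $4.81$. Donor pairs alone would give $(2\pi/3)^{1/3}\approx1.28$.

The function $\pi^2/\sin^2(\pi y)-y^{-2}-(1-y)^{-2}$ lies between $\pi^2-8$ and $\pi^2/3-1$. The potential $\pi^2/(24\sin^2\pi y)$ has the ground state $\sin^s(\pi y)$, where $s(s-1)=1/24$, with eigenvalue $\pi^2s^2$. Hence $10.58<\Lambda_2<10.60$.
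\end{remark}

\begin{remark}\rm
The following picture explains \eqref{U}, but is not used in the proofs. A pair of donors at distance $r$ binds an electron when $q/r>u$, and such pairs carry the charge density $\frac{2\pi}3u^{-3}$. Acceptor pairs behave symmetrically. The impurity charge tends to $W-a$, where $W$ is a white noise. Poisson's equation then reads $-\Delta u/4\pi+U'(u)=W$.
\end{remark}

\section{The nonlinear Poisson equation with white noise}\label{s3}

\subsection{Stationary solutions}

Let $W$ be the Gaussian white noise on $\R^3$ with $\E W(f)^2=2\int f^2$. A \emph{stationary field} is a translation equivariant function of $W$. For such a field, $\|\zeta\|^2=\E\zeta(0)^2$. Let $P_s=e^{s\Delta}$, and define the Coulomb forms
\[
D_t(\zeta,\zeta')=4\pi\int_t^\infty{\rm Cov}\big(P_{s/2}\zeta(0),P_{s/2}\zeta'(0)\big)\,ds,\qquad D=D_0 .
\]
The Fourier multiplier of $D$ is $4\pi/|\mathbf k|^2$. We say that $\zeta$ has spectral density at most $A$ if ${\rm Var}\int f\zeta\le A\int f^2$ for all test functions $f$. In that case, splitting at $|\mathbf k|=\eta$ gives
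\begin{equation}\label{Dcont}
D(\zeta,\zeta)\le C(A\eta+\eta^{-2}\|\zeta\|^2),\qquad |D(W,\zeta)|\le C(A^{1/2}\eta+\eta^{-1/2}\|\zeta\|).
\end{equation}

Call $\Theta\in C^\infty(\R)$ \emph{regular} if $\Theta'''$ is bounded and $0<\alpha\le\Theta''\le\beta$ for some constants $\alpha,\beta$. For regular $\Theta$ we consider
\begin{equation}\label{spde}
-\frac1{4\pi}\Delta\varphi+\Theta'(\varphi)=W\quad\text{in }\R^3 .
\end{equation}
The kernel of $(-\Delta/4\pi+\beta)^{-1}$ is $Y_\beta(x)=e^{-\sqrt{4\pi\beta}|x|}/|x|$, and its integral is $1/\beta$. We write \eqref{spde} as
\begin{equation}\label{fix}
\varphi=Y_\beta*W+Y_\beta*(\beta\varphi-\Theta'(\varphi)).
\end{equation}
The right-hand side is a contraction on stationary fields in $L^p$, $1\le p<\infty$. For small $\delta$ it is also a pathwise contraction on continuous functions with the norm $\sup|\varphi(x)|/(1+\delta|x|)$. This gives a continuous stationary solution with all moments finite.

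If the source is shifted in the direction of a bounded function $h$, the derivative of $\varphi$ is $\cG h$, where $\cG=(-\Delta/4\pi+\Theta''(\varphi))^{-1}$. The kernel of $\cG$ is symmetric, and the maximum principle gives
\begin{equation}\label{green}
0\le\cG(x,y)\le Y_\alpha(x-y).
\end{equation}
For Lipschitz $h$, the Malliavin derivative of $h(\varphi(x))$ is thus bounded by ${\rm Lip}(h)Y_\alpha(x-\cdot)$. By the Gaussian Poincar\'e inequality,
\begin{equation}\label{poinc}
h(\varphi)\ \text{ has spectral density at most }\ 2\,{\rm Lip}(h)^2/\alpha^2 .
\end{equation}
The same bound holds for the conditional expectation of $h(\varphi(x))$ given the noise in the ball $B(x,R)$.

Let $V(x)=\int(|x-y|^{-1}-|y|^{-1})W(dy)$ be the unscreened potential. Let $\mathcal A$ be the affine space of stationary fields $v\in L^2$ with $\E|\nabla(v-V)|^2<\infty$. By \eqref{fix} and the Fourier transform, $\varphi\in\mathcal A$. Equation \eqref{spde} is the Euler equation of the convex problem
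\begin{equation}\label{P}
\mathcal P(\Theta)=\min_{v\in\mathcal A}\E\Big[\frac1{8\pi}|\nabla(v-V)|^2+\Theta(v)\Big],
\end{equation}
so $\varphi$ is the minimizer.

\subsection{Reduction to one dimension}

\begin{proposition}\label{red}
Let $\Theta$ be regular. Then the restriction of $\varphi$ to a line is the ground state diffusion of $H_\Theta$, and $\mathcal P(\Theta)=\gamma(\Theta)$.
\end{proposition}

\begin{proof}
Write $x=(x',s)$ with $x'=(x_1,x_2)$. By isotropy we may take the line $x'=0$. Let $F=F(\varphi(y_1),\dots,\varphi(y_N))$, with $F\in C^1_b$ and $y_j=(0,s_j)$. Put
\[
B(x)=\sum_j\E[\partial_jF\;\cG(y_j,x)].
\]

\step1 We show that, for $f\in C_c^\infty(\R^3)$ and $i=1,2$,
\begin{equation}\label{ward}
\E[F\,W(f)]=2\int fB,\qquad \E\Big[F\int f\,\partial_i\varphi\Big]=-4\pi\int x_ifB .
\end{equation}
The first formula is Gaussian integration by parts. The second is a Ward identity of the Parisi--Sourlas symmetry.

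To prove it, replace $W$ by its convolution $W_\epsilon$ with a smooth, even, compactly supported mollifier. The covariance of $W_\epsilon$ is $2C_\epsilon$, where $C_\epsilon$ is an even approximate identity. We keep the notation $\varphi,\cG$ for the mollified problem and set $v=\cG f$. Differentiating the equation gives $\partial_i\varphi=\cG\partial_iW_\epsilon$, so
\[
\int f\partial_i\varphi=\int v(z)\,\partial_iW_\epsilon(z)\,dz .
\]
For fixed $z$, $\E[Fv(z)\partial_iW_\epsilon(z)]$ is the expected derivative of $Fv(z)$ under a shift of the source in the direction $h_z=2\partial_iC_\epsilon(z-\cdot)$. The derivative of $v(z)$ is
\[
-\int\cG(z,y)\,\Theta'''(\varphi(y))\,v(y)\,(\cG h_z)(y)\,dy .
\]
Its integral over $z$ is zero. Indeed, all integrals converge absolutely by \eqref{green}, and
\[
\iint\cG(y,z)\,\partial_iC_\epsilon(z-z')\,\cG(y,z')\,dz\,dz'=0
\]
because $\partial_iC_\epsilon$ is odd. Only the derivative of $F$ remains:
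\[
\E\Big[F\int f\partial_i\varphi\Big]=-2\sum_j\E\big[\partial_jF\;\cG(C_\epsilon*\partial_iv)(y_j)\big].
\]
The norms $\|v\|_{H^2(\R^3)}$ and $\|\cG(y_j,\cdot)\|_{L^2(\R^3)}$ have deterministic bounds. Hence $C_\epsilon*\partial_iv$ can be replaced by $\partial_iv$, with an error $o(1)$.

Applying $\cG^{-1}$ to $x_iv$ gives $x_iv=\cG(x_if)-\cG\partial_iv/2\pi$. Since $x_i=0$ at $y_j$, we obtain $\cG\partial_iv(y_j)=2\pi\cG(x_if)(y_j)$. Now let $\epsilon\to0$. The solutions converge in every $L^p$ by \eqref{fix}, and the values $\cG(x_if)(y_j)$ converge by the resolvent identity. This proves \eqref{ward}.

\step2 Let $g\in C_c^\infty(\R)$, and let $\eta_\delta=\delta^{-2}\eta(\cdot/\delta)$ be a mollifier in $\R^2$. Test \eqref{spde} with $g(s)\eta_\delta(x')$, multiply by $F$ and use \eqref{ward}. We find
\[
\E\Big[F\int\eta_\delta\Big(-\frac{g''\varphi}{4\pi}+g\,\Theta'(\varphi)\Big)dx\Big]=\int g\;{\rm div}_{x'}(x'\eta_\delta)\,B\,dx .
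\]
Since $Y_\alpha\in L^2$, the resolvent identity shows that $B(x)-\sum_j\E[\partial_jF]/|x-y_j|$ is continuous. Also, $\int g(s)|x-y_j|^{-1}ds+2g(s_j)\log|x'|$ has a limit as $x'\to0$. The function ${\rm div}(x'\eta_\delta)$ has integral zero and bounded $L^1$ norm, and its integral against $-\log|x'|$ equals $1$. Letting $\delta\to0$ and writing $\varphi(s)=\varphi(0,s)$, we get
\begin{equation}\label{sd}
\E\Big[F\int\Big(-\frac{g''\varphi}{4\pi}+g\,\Theta'(\varphi)\Big)ds\Big]=2\,\E[\partial_gF],
\end{equation}
where $\partial_gF=\sum_jg(s_j)\partial_jF$.

\step3 Let $I=(-T,T)$, $g\in C_c^\infty(I)$, $Ag=-g''/4\pi+(\beta+1)g$ and
\[
Z=\int\varphi\,Ag\,ds,\qquad R=\exp\Big(-\frac12\int_I\Big[\frac{\beta+1}2\varphi^2-\Theta(\varphi)\Big]ds\Big).
\]
The weight $R$ is bounded and positive. Let $F_0\in C^1_b$ depend on finitely many values of $\varphi$ outside $I$. Approximating by Riemann sums, we can use $F=F_0Re^{i\theta Z}$ in \eqref{sd}. This gives
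\[
\E[F_0RZe^{i\theta Z}]=2i\theta\,(g,Ag)\,\E[F_0Re^{i\theta Z}].
\]
Under the measure weighted by $R$, the variable $Z$ is therefore centered Gaussian with variance $2(g,Ag)$, and independent of the path outside $I$. The variables $Z$, together with $\varphi(\pm T)$, determine the path in $I$. So the weighted conditional law of this path is the Gaussian bridge with Dirichlet covariance $2A^{-1}$.

Removing the weight, we see that the conditional law of $\varphi|_I$ is that of a Brownian bridge with variance parameter $8\pi$, weighted by $\exp(-\frac12\int_I\Theta(\varphi))$. By the Feynman--Kac formula its transition kernels are those of $e^{-sH_\Theta/2}$. If $\psi_\Theta$ is the ground state, then $e^{-T(H_\Theta-\gamma(\Theta))/2}(y,\cdot)\to\psi_\Theta(y)\psi_\Theta$ in $L^2$ as $T\to\infty$, locally uniformly in $y$. The values $\varphi(\pm T)$ are tight by stationarity. The first assertion follows.

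\step4 For $\Theta_0=y^2/2$, the Fourier transform gives
\[
\mathcal P(\Theta_0)=\int\frac{16\pi^2}{|\mathbf k|^2(|\mathbf k|^2+4\pi)}\frac{d\mathbf k}{(2\pi)^3}=2\sqrt\pi=\gamma(\Theta_0).
\]
Put $\Theta_\theta=(1-\theta)\Theta_0+\theta\Theta$. Both $\mathcal P(\Theta_\theta)$ and $\gamma(\Theta_\theta)$ are finite infima of affine functions of $\theta\in[0,1]$, hence concave and continuous. By Step 3 they have at every $\theta$ the common supergradient $\int(\Theta-\Theta_0)\psi_{\Theta_\theta}^2$. So they coincide.
\end{proof}

\subsection{Test potentials and trial densities}\label{s33}

In this subsection the constant $c>0$ in \eqref{U} is arbitrary. We approximate $U$ by
\[
\Theta_n(y)=\min_{0<z<b}\Big\{U(z)+\frac n2(y-z)^2\Big\}+\frac{y^2}{2n}.
\]
The minimizer $z=z(y)$ solves $U'(z)=n(y-z)$, so $z'=n/(n+U''(z))$. It follows that
\[
\Theta_n''=\frac{nU''(z)}{n+U''(z)}+\frac1n,\qquad \Theta_n'''=\frac{n^3U'''(z)}{(n+U''(z))^3}.
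\]
Thus $\Theta_n$ is regular, with $\alpha=1/n$.

The first term of $\Theta_n$ tends to infinity with $|y|$. As $n\to\infty$ it increases to $U$, extended by $+\infty$ outside $(0,b)$. Hence normalized sequences with bounded $H_{\Theta_n}$-energy are precompact in $L^2(\R)$, and the lower limit of their energies dominates the $H_U$-energy of the limit. The forms converge on $C_c^\infty(0,b)$, which is a form core for $H_U$ by Hardy's inequality. By the min-max principle, the eigenvalues and eigenfunctions converge. In particular,
\begin{equation}\label{1d}
\gamma(\Theta_n)\to\Gamma,\ \text{ and the ground state diffusions converge to }X
\end{equation}
in finite-dimensional distributions.

Let $\varphi_n$ solve \eqref{spde} for $\Theta_n$, and put $z_n=z(\varphi_n)$. Proposition \ref{red} yields
\begin{equation}\label{en}
\E\Big[\frac{|\nabla(\varphi_n-V)|^2}{8\pi}+U(z_n)+\frac n2(\varphi_n-z_n)^2+\frac{\varphi_n^2}{2n}\Big]=\gamma(\Theta_n)\to\Gamma .
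\end{equation}
Since $U$ is bounded below, each term on the left is bounded.

A \emph{cylinder field} is a field of the form $h\big(W(g_1(\cdot-x)),\dots,W(g_N(\cdot-x))\big)$, with $g_j\in C_c^\infty(\R^3)$ and $h$ bounded and Lipschitz. When we prescribe the range of such a field, we mean the range of $h$. Set
\[
\mathcal E_t(v)=\E\Big[\frac1{8\pi}|\nabla P_{t/2}(v-V)|^2+U(v)\Big].
\]

\begin{lemma}\label{LA}
There are cylinder fields $v^t$, $0<t<1$, each with values in a compact subset of $(0,b)$, such that $\limsup_{t\to0}\mathcal E_t(v^t)\le\Gamma$. Moreover, as $t\to0$, the restriction of $P_{t/2}v^t$ to any line converges to $X$ in finite-dimensional distributions.
\end{lemma}

\begin{proof}
Fix $t$. By \eqref{en}, $\|\varphi_n-z_n\|\to0$. The operator $P_{t/2}$ is a contraction and $\nabla P_{t/2}$ is bounded, so $\limsup_n\mathcal E_t(z_n)\le\Gamma$. Truncating $z_n$ to a large compact interval containing the minimum point of $U$ does not increase $U(z_n)$. We then approximate the truncated field in $L^2$ by cylinder fields with values in that interval. This gives $v^t$ with $\mathcal E_t(v^t)\le\Gamma+t$ and $\|v^t-\varphi_n\|\le t$ for some $n\ge1/t$. Finally,
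\[
\|\varphi_n-P_{t/2}\varphi_n\|\le\|V-P_{t/2}V\|+Ct^{1/2}\|\nabla(\varphi_n-V)\|\le Ct^{1/4}.
\]
Proposition \ref{red} and \eqref{1d} give the last assertion.
\end{proof}

For nonnegative fields $\rho_e,\rho_h$, put $\rho=\rho_e-\rho_h$, $\kappa=3c(2c)^{-2/3}$ and
\[
\mathcal J=D(W,\rho)+\tfrac12D(\rho,\rho)+\E\big[b\rho_h-\kappa\rho_e^{2/3}-\kappa\rho_h^{2/3}\big].
\]

\begin{lemma}\label{LB}
For every $\delta>0$ there are cylinder fields $\rho_e,\rho_h$, with values in a compact subset of $(0,\infty)$, such that $|\E\rho-a|\le\delta$ and $\mathcal J\le-\Gamma+\delta$. If $b=\infty$, then $\rho_h$ is replaced by $0$.
\end{lemma}

\begin{proof}
We drop the index $n$ on $\varphi_n$ and $z_n$. First take $\rho_e=2cz^{-3}$ and $\rho_h=2c(b-z)^{-3}$. These are $n$-Lipschitz functions of $\varphi$. We have $U'(z)=a-\rho$ and
\begin{equation}\label{b1}
b\rho_h-\kappa\rho_e^{2/3}-\kappa\rho_h^{2/3}=zU'(z)-U(z).
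\end{equation}
Let $\chi=-\Theta_n'(\varphi)=\rho-a-\varphi/n$. Equation \eqref{spde} gives
\[
\E\chi=0,\qquad D(W+\chi,\chi)=\E[\varphi\chi],\qquad 4\pi D(\chi,\chi)=\E|\nabla(\varphi-V)|^2 .
\]
Therefore
\begin{equation}\label{b2}
D(W,\chi)+\tfrac12D(\chi,\chi)=\E[\Theta_n(\varphi)-\varphi\Theta_n'(\varphi)]-\gamma(\Theta_n).
\end{equation}
Since $U'(z)=n(\varphi-z)$, the sum of \eqref{b2} and the expectation of \eqref{b1} equals
\[
-\gamma(\Theta_n)-\E\Big[\frac n2(\varphi-z)^2+\frac{\varphi^2}{2n}\Big]\le-\gamma(\Theta_n).
\]
The field $\varphi/n$ tends to zero in $L^2$ by \eqref{en}, and it has spectral density at most $2$ by \eqref{poinc}. Also, $D(\chi,\chi)$ is bounded. By \eqref{Dcont}, replacing $\chi$ by $\rho$ on the left of \eqref{b2} costs $o(1)$. Hence $\mathcal J\le-\Gamma+o(1)$ and $\E\rho\to a$.

Now fix a large $n$. By \eqref{Dcont}, $\mathcal J$ is continuous along sequences that converge in $L^2$ with uniformly bounded spectral densities. We make three such approximations. First, truncate $\rho_e,\rho_h$ to a compact subinterval of $(0,\infty)$. Second, take conditional expectations given the noise in $B(x,R)$, with $R$ large. In both cases \eqref{poinc} applies. Third, with $R$ fixed, approximate by cylinder fields with the same range and with test functions supported in $B(0,R)$. Their spectral densities are uniformly bounded, because their range of dependence is at most $2R$.
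\end{proof}

\section{Separation of scales in the microscopic energy}\label{s4}

We return to the torus. The symbols $O_P(1)$ and $o_P(1)$ denote tight sequences and sequences tending to zero in probability. Random variables $Z_t$, which also depend on $t\in(0,1)$, are called \emph{negligible} if
\[
\lim_{t\to0}\ \limsup_{q\to0,\,\ell\to\infty}\mathbb P(|Z_t|>\delta)=0\quad\text{for all }\delta>0 .
\]
Expectations of sums over Poisson points are computed with the Mecke formula (see Last \& Penrose \cite[Chapter 4]{LP}). Since $\av G=0$, the variable $\mathcal F(0)$ has mean zero and variance at most $C\ell^3\int G^2\le C\ell^4$. So it suffices to study
\[
f(\nu)=\ell^{-3}\big(\mathcal F(\nu)-\mathcal F(0)\big).
\]

Let $p_s$ be the heat kernel of the torus, $G_t=P_tG$ and $k_t=4\pi\int_0^tp_s\,ds\ge0$. The kernel $G_t$ is positive definite, and for $t\le1\le\ell$,
\begin{equation}\label{ker}
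G=k_t+G_t-\frac{4\pi t}{\ell^3},\quad \int k_t=4\pi t,\quad\int k_t^2\le Ct^{1/2},\quad|G_t|\le Ct^{-1/2}.
\end{equation}
The analogue of $D_t$ is
\[
d_t(\zeta,\zeta')=\av{\zeta\,(G_t*\zeta')}=4\pi\int_t^\infty\big(\av{P_{s/2}\zeta\,P_{s/2}\zeta'}-\av\zeta\av{\zeta'}\big)\,ds .
\]
Suppose that $\zeta$ is stationary and that $\int e^{i\mathbf k\cdot x}\zeta(dx)$ has variance at most $A\ell^3$ for all nonzero modes $\mathbf k$. Summing the Fourier series gives
\begin{equation}\label{IR}
\E\,d_T(\zeta,\zeta)\le CA\,T^{-1/2}\quad\text{for all }T>0 .
\end{equation}
This applies to the centered impurity charge $\xi=\omega+a$. It also applies to stationary random measures with bounded range of dependence whose total variation on a unit cube has bounded second moment.

\subsection{Two laws of large numbers}

We transfer cylinder fields to the torus by replacing $W$ with $\xi$, and keep the same notation for them.

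\begin{lemma}\label{avg}
Let $v,\rho$ be cylinder fields, $h$ a function continuous on the closure of the range of $v$, and $t>0$. Then, in probability,
\begin{gather*}
\av{h(v)}\to\E h(v),\qquad d_t(\xi,\rho)\to D_t(W,\rho),\qquad d_t(\rho,\rho)\to D_t(\rho,\rho),\\
\av{|\nabla(G_{t/2}*\xi-P_{t/2}v)|^2}\to\E|\nabla P_{t/2}(V-v)|^2 .
\end{gather*}
The finite-dimensional distributions of $P_{t/2}v$ converge to those of its white noise version.
\end{lemma}

\begin{proof}
Let $g$ be a periodized Schwartz function. The variance of $\xi(g)$ tends to that of $W(g)$, and its cumulant of order $j\ge3$ is $O(q^{j-2})$. Finite families of such variables thus converge in law, with all moments.

Consider the space average of a continuous, polynomially bounded function of $\xi(g_1(\cdot-x)),\dots,\xi(g_N(\cdot-x))$. If the $g_j$ have compact support, its variance is $O(\ell^{-3})$, so it converges in $L^1$ to the white noise expectation. Truncation extends this to Schwartz functions.

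An average $\av{v\,(g*v)}$ is an integral over $y$ of the bounded averages $\av{v\,v(\cdot-y)}$, which are of the above type. In $d_t$ we use these facts for $t\le s\le T$, and \eqref{IR} for $s>T$. The gradient term equals
\[
4\pi d_t(\xi,\xi)-8\pi\big(\av{vP_t\xi}-\av v\av\xi\big)-\av{v\,\Delta P_tv},
\]
so it converges too. The last assertion follows by approximating the convolution by Riemann sums.
\end{proof}

Put $t_0=q^{5/3}$ and $r_0=q^{13/16}$, so that $q\ll t_0^{1/2}\ll r_0\ll q^{2/3}$. A \emph{dimer} is a pair of impurities at distance $r\le r_0$, with no third impurity within $r_0$ of either. Distinct dimers are disjoint. The \emph{strength} of a dimer is $\sigma=q/r$. Its \emph{position} is that of one member, marked by a translation invariant rule. Define
\[
\mathcal T=q^2\ell^{-3}\sum_{\{i,j\}\text{ not a dimer}}k_{t_0}(x_i-x_j).
\]
Then
\begin{equation}\label{triple}
\E\mathcal T\le Cq^{-2}\int_{|x|>r_0}k_{t_0}+Cq^{-4}r_0^3t_0\to0 ,
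\end{equation}
because the first term decays faster than any power of $q$ and the second is $Cq^{5/48}$.

\begin{lemma}\label{dim}
Let $\tau$ be a field on the torus, jointly stationary with the impurities, with values in a fixed compact subset of $(0,\infty)$. Assume that its Lipschitz constant on a unit cube has bounded expectation. For $j=0,1$ let
\[
\Pi_j=q\sum\sigma^j\,\mathbf 1_{\{\sigma>\tau(x)\}}\,\delta_x ,
\]
where the sum runs over the dimers of two donors, with position $x$ and strength $\sigma$. Then $\av{\Pi_0-\frac{2\pi}3\tau^{-3}}\to0$ and $\av{\Pi_1-\pi\tau^{-2}}\to0$ in $L^1$. For $s>0$,
\[
\E\av{|P_s(\Pi_0-\tfrac{2\pi}3\tau^{-3})|^2}\to0,\qquad\E\av{(P_s\Pi_0)^2}\le C(1+qs^{-3/2}).
\]
The same holds for dimers of two acceptors.
\end{lemma}

\begin{proof}
Fix $\sigma_0>0$. The density of donor pairs with $q/r>\sigma_0$ is
\[
\tfrac12q^{-4}\cdot\tfrac{4\pi}3(q/\sigma_0)^3=\tfrac{2\pi}3q^{-1}\sigma_0^{-3}.
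\]
Such a pair is a dimer with probability $1-O(q^{-2}r_0^3)\to1$. On $\{\sigma>\sigma_0\}$, the measure $q\sum\delta_{(x,\sigma)}$ therefore has intensity $(1+o(1))2\pi\sigma^{-4}d\sigma\,dx$. Dimers are disjoint, so its off-diagonal moment measures are bounded by $1+o(1)$ times the products of this intensity. Hence it converges locally in probability to $2\pi\sigma^{-4}d\sigma\,dx$, and its mass over a unit cube has bounded moments of all orders. The second moment gives the bound on $P_s\Pi_0$, the term $qs^{-3/2}$ coming from the diagonal.

The fields $\tau$ are tight for locally uniform convergence. Cover a compact set of possible fields by finitely many small balls, and use monotonicity in $\tau$. This shows that the local convergence persists when the random threshold $\tau$ is inserted. Dimers with $\sigma>A$ contribute $O(A^{-2})$ to the mean density of $\Pi_1$. Uniform integrability and stationarity now give all the stated limits.
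\end{proof}

\subsection{Lower and upper bounds}

Call a dimer \emph{touched} if at least one of its members is neutral. Set
\[
S(\nu)=q\ell^{-3}\sum_{\text{touched dimers}}\pm\sigma,\qquad J_t(\nu)=d_t(\xi,\nu)+\tfrac12d_t(\nu,\nu),
\]
with the minus sign when the two members are of the same kind. The next lemma shows that the scales between the dimers and the screening length do not contribute. Configurations in this subsection need not satisfy $\av Q=0$.

\begin{lemma}\label{dec}
Let $\nu$ be random configurations with $\av\nu=O_P(1)$. For $0<t<1$ and $q$ small,
\[
-Ct^{1/20}m-R_t\le f(\nu)-bm_h-S(\nu)-J_t(\nu)\le Ct^{1/20}m+R_t+4\pi\int_{t_0}^t\av{(P_{s/2}\nu)^2}\,ds .
\]
Here $R_t$ is negligible, and is $O_P(1)$ for each $t$.
\end{lemma}

\begin{proof}
Write $G=k_{t_0}+(k_t-k_{t_0})+G_t-4\pi t\ell^{-3}$. For $|x|\le r_0$ we have $k_{t_0}(x)=|x|^{-1}+O(t_0^{-1/2})$, and $qt_0^{-1/2}=q^{1/6}$. In a touched dimer $Q_iQ_j=0$. So the first kernel contributes $S(\nu)+O(\mathcal T+q^{1/6}m)$ to $f$.

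The other kernels are $O(t_0^{-1/2})$, so including the terms $i=j$ for them costs $O(q^{1/6}m)$. The constant kernel, and the replacement of $\omega$ by $\xi$, cost $O(t)(1+\av\nu^2+\av\omega^2)$. The kernel $G_t$ gives $J_t$. With $\xi_s=P_{s/2}\xi$ and $\nu_s=P_{s/2}\nu$, what is left is
\[
4\pi\int_{t_0}^t\av{\xi_s\nu_s+\tfrac12\nu_s^2}\,ds .
\]
Let $\theta_s=s^{-19/20}$. We have, pointwise,
\begin{equation}\label{young}
|\xi_s\nu_s|\le\theta_s|\nu_s|+\tfrac12(|\xi_s|-\theta_s)_+^2+\tfrac12\nu_s^2 .
\end{equation}
For $t_0\le s\le1$ we have $q\le s^{3/5}$. Rosenthal's inequality for Poisson integrals then gives, for $p\ge2$,
\[
(\E|\xi_s|^p)^{1/p}\le C_p\big(s^{-3/4}+q^{1-2/p}s^{-3/2+3/(2p)}\big)\le C_ps^{-9/10}.
\]
Taking $p=38$, we obtain $\E(|\xi_s|-\theta_s)_+^2\le\theta_s^{-36}\,\E\xi_s^{38}\le C$. So the integral of the middle term of \eqref{young} has expectation $O(t)$. Finally, $\av{|\nu_s|}\le m$ and $\int_0^t\theta_s\,ds=20t^{1/20}$.
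\end{proof}

\begin{proposition}\label{low}
Let $\nu$ be random configurations with $\av\nu\to a$ in probability. Let $v$ be a cylinder field with values in a compact subset of $(0,b)$. Then, for fixed $t\in(0,1)$,
\[
f(\nu)\ge\frac1{8\pi}\av{|\nabla(G_{t/2}*(\xi+\nu)-P_{t/2}v)|^2}-\mathcal E_t(v)-Ct^{1/20}m-R_t-o_P(1),
\]
with $C$ independent of $t$ and $v$.
\end{proposition}

\begin{proof}
Put $\tau=P_tv$. Completing the square gives
\begin{align*}
J_t(\nu)={}&\frac1{8\pi}\av{|\nabla(G_{t/2}*(\xi+\nu)-P_{t/2}v)|^2}\\
&-\frac1{8\pi}\av{|\nabla(G_{t/2}*\xi-P_{t/2}v)|^2}+\av{\nu\tau}-\av\nu\av v .
\end{align*}
In $\av{\nu\tau}+bm_h$, a neutral donor contributes $q\ell^{-3}\tau(x_i)$ and a neutral acceptor contributes $q\ell^{-3}(b-\tau(x_i))$. All these terms are positive. Assign to each touched dimer the term of one of its neutral members. The field $\tau$ has a deterministic Lipschitz bound, so up to an error $o(1)m$,
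\[
\av{\nu\tau}+bm_h+S(\nu)\ge-\frac q{\ell^3}\sum_{\text{donor dimers}}(\sigma-\tau)_+-\frac q{\ell^3}\sum_{\text{acceptor dimers}}(\sigma-b+\tau)_+ .
\]
By Lemma \ref{dim}, the right-hand side is $-\frac\pi3\av{\tau^{-2}+(b-\tau)^{-2}}+o_P(1)$. By Jensen's inequality, replacing $\tau$ by $v$ can only decrease this expression. Lemmas \ref{avg} and \ref{dec} complete the proof.
\end{proof}

\begin{proposition}\label{up}
Let $(a',b)$ be admissible and $\delta>0$. There are random configurations $\nu'$ with $\av{|\nu'|}=O_P(1)$ such that, with probability tending to one,
\[
|\av{\nu'}-a'|\le\delta,\qquad f(\nu')\le-\Gamma(a',b)+\delta .
\]
\end{proposition}

\begin{proof}
Take $\rho_e,\rho_h$ from Lemma \ref{LB}, applied with $a'$ and $\delta/2$. Put $\tau_e=(2\pi/3\rho_e)^{1/3}$ and $\tau_h=(2\pi/3\rho_h)^{1/3}$. Neutralize the marked member of each donor dimer with $\sigma>\tau_e$, and of each acceptor dimer with $\sigma>\tau_h$. This defines $\nu'$. By Lemmas \ref{avg} and \ref{dim}, its electron and hole densities tend to $\E\rho_e$ and $\E\rho_h$, and
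\[
S(\nu')\to-\pi\E[\tau_e^{-2}+\tau_h^{-2}]=-\kappa\E[\rho_e^{2/3}+\rho_h^{2/3}].
\]
The measure $\nu'-\rho$ has bounded range of dependence. Lemma \ref{dim} and \eqref{IR} thus give $\E\,d_t(\nu'-\rho,\nu'-\rho)\to0$. Hence $J_t(\nu')\to D_t(W,\rho)+\frac12D_t(\rho,\rho)$. Moreover,
\[
\E\int_{t_0}^t\av{(P_{s/2}\nu')^2}\,ds\le C(t+q^{1/6}).
\]
The configuration $\nu'$ does not depend on $t$. Letting $t\to0$ in Lemma \ref{dec}, we get $f(\nu')\le\mathcal J+o_P(1)$.
\end{proof}

\section{Convergence of the energy and of the Fermi level}\label{s5}

From now on $\nu$ is a ground state. The minimal energy need not be convex in the number of electrons. The following lemma shows that $\mu$ is nevertheless an approximate subgradient.

\begin{lemma}\label{cvx}
For every configuration $\nu'$,
\[
f(\nu')\ge f(\nu)+\mu\av{\nu'-\nu}-Cq^{1/6}\av{|\nu|+|\nu'|}-\mathcal T-2\pi t_0\av{\nu'-\nu}^2 .
\]
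\end{lemma}

\begin{proof}
Subtract $\mu\sum w_i$ from \eqref{change}, and use \eqref{ker} with $t=t_0$. Since $G_{t_0}$ is positive definite, it contributes at least $-Cq^2t_0^{-1/2}$ per changed site. The constant contributes at least $-2\pi t_0\ell^3\av w^2$. The kernel $k_{t_0}$, summed over pairs that are not dimers, contributes at least $-\ell^3\mathcal T$.

For a dimer with $w_i=-q$ and $w_j=q$, inequality \eqref{stab} gives
\[
w_i(\varepsilon_i-\mu)+w_j(\varepsilon_j-\mu)-q^2k_{t_0}(x_i-x_j)\ge q^2(G-k_{t_0})(x_i-x_j)\ge-Cq^2t_0^{-1/2}.
\]
For all other dimers, $w_iw_jk_{t_0}\ge0$. For all other changed sites, $w_i(\varepsilon_i-\mu)\ge-Cq^2/\ell$, by \eqref{stab} and the definition of $\mu$. The number of changed sites is at most $q^{-1}\ell^3\av{|\nu|+|\nu'|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For small $h>0$, let $\nu^\pm$ be given by Proposition \ref{up}, with $a'=a\pm h$ and $\delta=h^2$. Lemma \ref{cvx} and \eqref{triple} give
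\begin{equation}\label{pm}
f(\nu)+\mu\av{\nu^\pm-\nu}\le-\Gamma(a\pm h,b)+h^2+Cq^{1/6}m+o_P(1).
\end{equation}
With probability tending to one, $|\av{\nu^\pm-\nu}\mp h|\le2h^2$. So one of the two terms $\mu\av{\nu^\pm-\nu}$ is nonnegative, and
\begin{equation}\label{upper}
f(\nu)\le-\min_\pm\Gamma(a\pm h,b)+h^2+Cq^{1/6}m+o_P(1).
\end{equation}

\step1 We show that $m=O_P(1)$. If $b=\infty$, then $m=\av\nu$. If $b<\infty$, apply Proposition \ref{low} to the energy with gap $b/2$, taking $v\equiv b/4$. This gives
\[
f(\nu)\ge\tfrac b2m_h-Ct^{1/20}m-O_P(1).
\]
Fix $t$ small, recall that $m=2m_h+\av\nu$, and compare with \eqref{upper}.

\step2 Since $h$ is arbitrary, \eqref{upper} now gives $f(\nu)\le-\Gamma+o_P(1)$. Apply Proposition \ref{low} with the fields $v^t$ of Lemma \ref{LA}, and let $t\to0$. We obtain $f(\nu)\to-\Gamma$. With $u_t=P_{t/2}u=G_{t/2}*(\xi+\nu)-\mu$, the same argument shows that
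\begin{equation}\label{strong}
\av{|\nabla(u_t-P_{t/2}v^t)|^2}\ \text{ is negligible.}
\end{equation}
Taking $v$ constant instead, we find that for every $t\in(0,1)$,
\begin{equation}\label{tight}
\av{|\nabla u_t|^2}=4\pi d_t(\xi+\nu,\xi+\nu)=O_P(1).
\end{equation}

\step3 Insert $f(\nu)\to-\Gamma$ in \eqref{pm}. With probability tending to one,
\[
\frac{\Gamma(a-h,b)-\Gamma(a,b)}h-Ch\le\mu\le\frac{\Gamma(a,b)-\Gamma(a+h,b)}h+Ch .
\]
Thus $\mu\to-\partial_a\Gamma$.

\step4 Let $b<\infty$. The lower bound of Step 2 applies to the same configuration with any finite gap $b'>0$. It reads
\[
f(\nu)+(b'-b)m_h\ge-\Gamma(a,b')-o_P(1).
\]
Letting $b'\to b$ from both sides gives $m_h\to-\partial_b\Gamma$.
\end{proof}

\section{Convergence of the potential and of the density of states}\label{s6}

Estimate \eqref{strong} determines the increments of the potential. The additive constant will be fixed by the inequalities between the levels and $\mu$.

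For an impurity $i$, put $u_i=\sum_{j\ne i}Q_jG(x_i-x_j)-\mu$. For a donor, $u_i=\varepsilon_i-\mu$. We write $[z_i]=q^2\ell^{-3}\sum z_i$, where the sum runs either over all donors or over all acceptors. In both cases $[1]\to1$.

\begin{lemma}\label{samp}
The quantities $\av{|u-u_t|}$ and $[\,|u_i-u_t(x_i)|\,]$ are negligible. For every bounded Lipschitz function $h$, we have $[h(u_i)]-\av{h(u)}\to0$ in probability.
\end{lemma}

\begin{proof}
Since $\av Q=0$, we have $u-u_t=k_{t/2}*Q$. Hence
\[
\av{|u-u_t|}\le\av{|k_{t/2}*\xi|}+2\pi t(m+|a|),
\]
and the first term has expectation $O(t^{1/4})$ by \eqref{ker}. Similarly,
\[
u_i-u_t(x_i)=\sum_{j\ne i}(\omega_j+\nu_j)k_{t/2}(x_i-x_j)+O(qt^{-1/2}).
\]
The contribution of $\omega$ to $[\,|u_i-u_t(x_i)|\,]$ again has expectation $O(t^{1/4})$. For the contribution of $\nu$, put $Z_j=q^2\sum_{i\ne j}k_{t/2}(x_i-x_j)$, summed over all impurities. Under the Palm measure, $Z_j$ has mean $\bar Z\le Ct$ and variance at most $Cq^2$. By the Cauchy--Schwarz inequality, this contribution is at most
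\[
q\ell^{-3}\sum_{j\text{ neutral}}Z_j\le Ctm+m^{1/2}\Big(q\ell^{-3}\sum_{\text{all }j}(Z_j-\bar Z)^2\Big)^{1/2}.
\]
The expression in parentheses has expectation $O(q)$. This proves the first assertion.

It remains to show that $[h(u_t(x_i))]-\av{h(u_t)}\to0$ for fixed $t$. Divide the torus into cubes of side about $\delta$. In each cube, $q^2$ times the number of donors, or of acceptors, differs from the volume by $o(1)$ in $L^2$. We have $\nabla u_t=P_{t/4}\nabla u_{t/2}$. By \eqref{tight}, the supremum of $|\nabla u_t|$ over unit balls thus has spatial mean square $O_P(1)$. The difference in question is therefore $\delta\,O_P(1)+o_P(1)$, with the $O_P(1)$ bound independent of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\step1 The increment of $u_t-P_{t/2}v^t$ between $x$ and $x+se$ has mean square in $x$ at most $s^2$ times the quantity in \eqref{strong}. Lemmas \ref{samp}, \ref{avg} and \ref{LA} then show that
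\begin{equation}\label{inc}
\big(u(x+se)-u(x)\big)_s\to(X_s-X_0)_s
\end{equation}
in finite-dimensional distributions.

\step2 The neutral impurities have total weight at most $qm\to0$ in $[\cdot]$. Charged donors satisfy $u_i\ge-Cq/\ell$. If $b<\infty$, charged acceptors satisfy $u_i\le b$. By Lemma \ref{samp}, every limit law of $u(x)$ on $[-\infty,\infty]$ is carried by $[0,b]$.

\step3 Let $b=\infty$. We show that every such limit law has mean at most $\E X_0$. In this step $[\cdot]$ runs over donors.

Take $\nu'=0$ in \eqref{change}. Since $\nu_i\ge0$, $k_{t_0}\ge0$ and $G_{t_0}$ is positive definite,
\[
q\ell^{-3}\sum_{i\text{ neutral}}\varepsilon_i=f(\nu)+\frac1{2\ell^3}\sum_{i\ne j}\nu_i\nu_jG(x_i-x_j)\ge f(\nu)-o_P(1).
\]
Consequently the negative parts satisfy
\[
[u_i^-]\le q\big(\mu\av\nu-f(\nu)\big)+o_P(1)=o_P(1).
\]
Next, let $\zeta=q^2\sum_{\rm donors}\delta_{x_i}$. Then $[u_t(x_i)]=d_{t/2}(\zeta,\xi+\nu)-\mu[1]$. Estimate \eqref{IR} holds for $\zeta$ with $A=q^2$. By \eqref{tight} and the Cauchy--Schwarz inequality, $d_{t/2}(\zeta,\xi+\nu)\to0$. Lemma \ref{samp} and Theorem \ref{T1} now give
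\[
[u_i^+]=[u_i]+[u_i^-]\to\partial_a\Gamma=\E X_0 .
\]
Apply Lemma \ref{samp} to $h(y)=\min(y^+,A)$, and let $A\to\infty$. This proves the claim.

\step4 Let $\mathcal S$ be a countable dense subset of $\R$ containing $0$. Let $(\bar u_s)_{s\in\mathcal S}$ be a subsequential limit in law of $(u(x+se))_{s\in\mathcal S}$. By Steps 2 and 3, each $\bar u_s$ is finite and lies in $[0,b]$.

The diffusion $X$ is continuous and ergodic, and $\psi>0$ on $(0,b)$. Hence $\inf_{\mathcal S}X=0$ and $\sup_{\mathcal S}X=b$ almost surely. Put $\bar c=\inf_{\mathcal S}\bar u\ge0$. The process $\bar u-\bar c$ is a function of the increments of $\bar u$, so by \eqref{inc} it has the law of $X$.

If $b<\infty$, then $\bar c+b=\sup\bar u\le b$. If $b=\infty$, then $\E\bar c=\E\bar u_0-\E X_0\le0$. In both cases $\bar c=0$, which proves the convergence of the potential. The convergence of the density of states follows from Lemma \ref{samp}, since $[1]$ is bounded in $L^2$.
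\end{proof}

\section{Impurities of finite radius}\label{s7}

In simulations the Coulomb kernel is often cut off at the Bohr radius. We treat the Gaussian cutoff ${\rm erf}(r/2r_B)/r$, where $r_B>0$ is fixed in the original units. In scaled variables this replaces $G$ by $G_{t_1}$, with $t_1=r_B^2q^{4/3}$. Close pairs then no longer bind deeply.

\begin{theorem}\label{T3}
For the kernel $G_{t_1}$, Theorems \ref{T1} and \ref{T2} hold with $c=0$ in \eqref{U}, still with Dirichlet boundary conditions. In particular, \eqref{law1} holds with $\Lambda_0$ in place of $\Lambda_1$. For $K=1$, the density of neutral donors is asymptotic to $16\pi^3E_g^{-3}$, and the donor levels, measured from the Fermi level in units of $E_g$, have the limit density $2\sin^2(\pi y)$ on $(0,1)$.
\end{theorem}

\begin{proof}
We first extend Lemmas \ref{LA} and \ref{LB} to $c=0$. Indicate the dependence on $c$ by a superscript. The argument for \eqref{1d} shows that $\Gamma^c\to\Gamma^0$ and $X^c\to X^0$ as $c\to0$. Since $U^0\le U^c$, Lemma \ref{LA} for $U^0$ follows by taking $c=t$ in its proof, with $n$ large enough depending on $t$.

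For Lemma \ref{LB}, use the densities constructed there for small $c>0$. Omitting the terms with $\kappa$ increases $\mathcal J$ by $3\E(U^c-U^0)(z_n)$. Using $\varphi_n$ as a competitor in \eqref{P} for $\Theta_n^{c/2}$, we find
\[
\tfrac12\E(U^c-U^0)(z_n)\le\gamma(\Theta_n^c)-\gamma(\Theta_n^{c/2})\to\Gamma^c-\Gamma^{c/2}.
\]
The last difference tends to zero with $c$. So Lemma \ref{LB} holds with $c=\kappa=0$.

For small $q$ we have $t_1\ge t_0$, and
\[
G_{t_1}=(k_t-k_{t_1})+G_t-4\pi(t-t_1)\ell^{-3}.
\]
Thus Lemma \ref{dec} holds with $S=0$. In Proposition \ref{low} we now use only $\av{\nu\tau}+bm_h\ge0$, which gives the bound with $U^0$. The configurations of Proposition \ref{up} are built by the same rule, and their energy tends to $\mathcal J$ with $\kappa=0$.

The kernel $G_{t_1}$ is positive definite and satisfies $-C/\ell\le G_{t_1}\le Ct_0^{-1/2}$. This gives \eqref{stab}, Lemma \ref{cvx} and the inequality at the start of Step 3 of Section \ref{s6}. In Lemma \ref{samp}, $k_{t/2}$ is replaced by the smaller nonnegative kernel $k_{t/2}-k_{t_1}$. The rest of Sections \ref{s5} and \ref{s6} is unchanged.
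\end{proof}

\begin{remark}\rm
For $c=0$ and $b=\infty$, the limit $X$ is, up to scaling, the diffusion of Ferrari \& Spohn \cite{FS}. For $c=a=0$, the spectral gap of $X$ is $12\pi^3/b^2$. In the original units, the limit potential of the completely compensated material thus has the correlation length $E_g^2/(12\pi^3)\approx E_g^2/372$. At $E_g=35$ this is only about three donor spacings, which may explain why the quadratic law was not seen in \cite{BLFR}.
\end{remark}

\end{document}
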